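\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{conjecture}{Conjecture}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}
\title[Semifree actions and Bott manifolds]{Semifree torus actions on complete varieties and Bott manifolds}
\author{Claude}
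\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 14L30, 57S25; Secondary 14M25, 57S12}
\keywords{Ilinskii's conjecture, semifree action, Bott tower, cohomological rigidity, Bia{\l}ynicki-Birula decomposition, non-projective variety}

\begin{abstract}
Ilinskii conjectured that a smooth complete complex variety with a semifree action of $\C^*$ having finitely many fixed points is homeomorphic to a product of projective lines, and he proved this for toric varieties. We prove the conjecture in every dimension, with no projectivity assumption. We show that the action always extends to $\PGL_2$, that the variety is automatically projective, and that it is $\SO(3)$-equivariantly diffeomorphic to $(\CP^1)^n$. We also construct all such varieties. They are the fibers of one family over an affine space of dimension $n(n-1)/2$, whose central fiber is a Bott manifold. For projective varieties, the extension to $\PGL_2$ holds as soon as the source and the sink of a semifree action are isolated.
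\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A class of closed manifolds is called \emph{cohomologically rigid} when the integral cohomology ring determines each of its members up to homeomorphism. In toric topology the test case for this property has been the class of Bott manifolds. A \emph{Bott tower} of height $n$ is a sequence
$$
B_n\longrightarrow B_{n-1}\longrightarrow\cdots\longrightarrow B_1\longrightarrow B_0=\{\text{a point}\}
$$
in which $B_j$ is the projectivization of a sum of two complex line bundles over $B_{j-1}$. Its top stage is a \emph{Bott manifold}.

Choi and Suh \cite{CS} proved rigidity for Bott manifolds with one nontrivial stage. They also showed that a quasitoric manifold with the cohomology ring of a Bott manifold is equivalent to a Bott manifold. Rigidity of all Bott manifolds was established by Choi, Hwang and Jang \cite{CHJ}, while Fu, Gong, Ivanov and Li \cite{FGIL} have recently shown that toric manifolds in general are not rigid.

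These results concern manifolds on which a torus of half the dimension acts. The problem from which they grew assumes much less symmetry. An action is \emph{semifree} if it is free outside the fixed point set. Hattori \cite{Ha} showed that a closed symplectic manifold with a semifree Hamiltonian circle action with isolated fixed points has the cohomology ring and the Chern classes of $(\CP^1)^n$. Tolman and Weitsman \cite{TW} obtained the equivariant version, and Gonz\'alez \cite{Go} studied the classification in real dimension six. Ilinskii \cite{Il} proposed the following algebraic counterpart, see also \cite[Section 1]{MP}.

\begin{conjecture}[Ilinskii]
A smooth complete complex algebraic variety with a semifree action of $\C^*$ having finitely many fixed points is homeomorphic to $\CP^1\times\cdots\times\CP^1$.
\end{conjecture}

Ilinskii proved this when the variety is toric and $\C^*$ is a subgroup of its torus. Masuda and Panov \cite{MP} extended his theorem to quasitoric manifolds over cubes, by showing that the manifolds in question are Bott manifolds. The cohomological rigidity problem for Bott manifolds was posed in the same paper. The recent preprint \cite{ACG} studies such actions under a nefness assumption on Hattori's cohomology classes. The convolution varieties of Cautis and Kamnitzer \cite{CK} carry such actions, and they are known to be diffeomorphic to $(\CP^1)^n$.

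In this article we prove the conjecture as stated. Theorem~\ref{thm:main} says that the action extends to $\PGL_2$, that the variety is a projective iterated $\CP^1$-bundle, and that it is diffeomorphic to $(\CP^1)^n$ equivariantly with respect to $\SO(3)\subset\PGL_2$.

The main difficulty is that the variety is not assumed to be projective. It is not known in advance to be symplectic, so Hattori's theorem does not even give its cohomology ring. There is no moment map by which to order the fixed points, and Mori theory is not available. Indeed, on a complete variety the orbits joining the fixed points of a $\C^*$-action can form cycles \cite{Ju}. Moreover, a nonzero effective cycle on such a variety can be homologous to zero, so two divisors with zero cup product need not be disjoint.

We overcome these two problems in codimension one and two respectively, which is enough. In Proposition~\ref{prop:forest} we show that the Bia{\l}ynicki-Birula cells of codimension one are ordered by a rooted forest. In Proposition~\ref{prop:codim two} we deduce that the cells of codimension two are numerically independent. The first result lets us extend the translations of the open cell to the whole variety, and this produces the action of $\PGL_2$. The second shows that each root of the forest defines a fibration over $\CP^1$.

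The proof also tells us what the varieties are. In Theorem~\ref{thm:family} we show that those of dimension $n$ are exactly the fibers of one family over an affine space of dimension $n(n-1)/2$. The central fiber is a Bott manifold, and a dense set of fibers is isomorphic to $(\CP^1)^n$.

Some of our tools have predecessors. The averaging argument in Lemma~\ref{lem:average} and Proposition~\ref{prop:H} is adapted from \cite{TW}. The passage from $\C^*$-actions to vector group actions appears in the work of Fu and Hwang \cite{FH} on Euler-symmetric projective varieties, and in Liu's characterization \cite{Liu} of Hermitian symmetric spaces of tube type among varieties of Picard number one. In Section~\ref{sec:nonisolated} we show that our construction of the $\PGL_2$-action applies to projective varieties of any Picard number whose source and sink are isolated. Our method is algebraic, and we do not address the symplectic form of the problem.

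\section{Invariant divisors and weights}\label{sec:divisors}

Throughout the paper, varieties are irreducible and defined over $\C$, and $G=\C^*$.

\begin{definition}
An \emph{Ilinskii variety} is a smooth complete variety with a semifree algebraic action of $G$ whose fixed point set is finite.
\end{definition}

The only Ilinskii variety of dimension one is $\CP^1$ with its standard action. In Sections~\ref{sec:divisors} and~\ref{sec:fields} we fix an Ilinskii variety $X$ of dimension $n\ge2$.

We use two classical theorems. By Sumihiro \cite{Su}, every point of $X$ has an invariant affine neighborhood. By Bia{\l}ynicki-Birula \cite{BB1}, $X$ is the disjoint union of the \emph{cells}
$$
W_p=\{z\in X\mid \lim_{t\to0}tz=p\},\qquad p\in X^G .
$$
Each $W_p$ is locally closed and is equivariantly isomorphic to the part of $T_pX$ of positive weight. The same holds for the inverse action. Since the action is semifree, all weights of $T_pX$ are $\pm1$. We write $\ind p$ for the number of weights equal to $-1$, so that $W_p$ has codimension $\ind p$.

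There is exactly one fixed point $p_0$ of index $0$, the \emph{source}, and its cell $W_0\cong\C^n$ is open and dense. Likewise there is exactly one fixed point $p_\infty$ of index $n$, the \emph{sink}. We denote by $W_\infty\cong\C^n$ its open cell for the inverse action. Note that a closed invariant set meets $W_p$ if and only if it contains $p$.

A rational function $\varphi$ is \emph{homogeneous of degree $d$} if $\varphi(tz)=t^d\varphi(z)$. In an invariant affine neighborhood of a fixed point $p$, the ideal of an effective invariant divisor $D$ is generated by homogeneous functions. One of them, say $\varphi$, is a local equation of $D$ at $p$. We put
$$
D(p)=-\deg\varphi ,
$$
and we extend this additively to all invariant divisors. Thus $G$ acts with weight $-D(p)$ on the fiber of $\cO(D)$ at $p$. If $\varphi$ is a nonzero homogeneous rational function, then
\begin{equation}\label{eqn:principal}
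(\dv\varphi)(p)=-\deg\varphi\qquad\text{for every }p\in X^G .
\end{equation}

\begin{lemma}\label{lem:sign}
Let $D$ be an effective invariant divisor.
\begin{enumerate}
\item If $D$ does not contain $W_p$, then $D(p)\le0$, with equality if and only if $p\notin D$.
\item $D(p_\infty)\ge0$, with equality if and only if $p_\infty\notin D$.
\end{enumerate}
\end{lemma}

\begin{proof}
An invariant neighborhood of $p$ contains $W_p$. Under the assumption of (1), a homogeneous local equation of $D$ restricts to a nonzero homogeneous polynomial of degree $-D(p)$ on the vector space $W_p$. This degree is nonnegative, and it is zero exactly when the polynomial does not vanish at the origin. Statement (2) is (1) for the inverse action.
\end{proof}

At a fixed point $p$, the weights of $T_pX$ have product $(-1)^{\ind p}$ and sum $n-2\ind p$. We apply the localization formula \cite{AB} to the equivariant first Chern classes of $TX$ and of the bundles $\cO(D)$. Call a function $P$ on $X^G$ a \emph{polynomial of degree at most $m$} if it is such a polynomial in $\ind p$ and in the values $D(p)$ of invariant divisors. Then
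\begin{equation}\label{eqn:loc1}
\sum_{p\in X^G}(-1)^{\ind p}P(p)=0\qquad\text{if $P$ has degree less than $n$},
\end{equation}
and intersection numbers of invariant divisors are given by
\begin{equation}\label{eqn:loc2}
E_1\cdots E_n=\sum_{p\in X^G}(-1)^{n-\ind p}E_1(p)\cdots E_n(p).
\end{equation}
These formulas hold on any compact complex manifold with such an action, and need no K\"ahler form.

\begin{lemma}\label{lem:average}
If $P$ is a polynomial of degree at most $m\le n$, then there is a polynomial $Q$ in one variable, of degree at most $m$, such that
$$
\sum_{\ind p=k}P(p)=\binom nk Q(k)\qquad\text{for }k=0,\ldots,n .
$$
\end{lemma}

\begin{proof}
Let $A_k$ be the left hand side. Applying \eqref{eqn:loc1} to $(\ind p)^jP(p)$ gives $\sum_k(-1)^kk^jA_k=0$ for $0\le j<n-m$. These are $n-m$ independent linear conditions on $(A_0,\ldots,A_n)$. The sequences $\binom nkQ(k)$ with $\deg Q\le m$ satisfy them and form a space of dimension $m+1$, so they are all the solutions.
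\end{proof}

Taking $P=1$, we see that there are $\binom nk$ fixed points of index $k$. Let $p_1,\ldots,p_n$ be those of index one. We write $W_k$ for the cell of $p_k$ and $D_k$ for its closure. The $D_k$ are the prime divisors contained in $X\setminus W_0$.

\begin{corollary}\label{cor:average}
\begin{enumerate}
\item If $D$ is an invariant divisor with $D(p_0)=0$, then $\sum_{j=1}^nD(p_j)=D(p_\infty)$.
\item Let $P$ be a polynomial of degree at most $2$ which is nonnegative on $X^G$ and vanishes at $p_0,p_1,\ldots,p_n$ and $p_\infty$. Then $P$ vanishes on $X^G$.
\end{enumerate}
\end{corollary}

\begin{proof}
In (1) the polynomial $Q$ of Lemma~\ref{lem:average} is linear and $Q(0)=0$, so $nQ(1)=Q(n)$. In (2) it has degree at most $2$ and vanishes at $0$, $1$ and $n$. Hence $Q=0$, and the sum of the nonnegative values of $P$ is zero.
\end{proof}

We can now exclude cycles among the cells of codimension one.

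\begin{proposition}\label{prop:forest}
For each $k$ we have $D_k(p_k)=1$, and there is at most one $j\in\{1,\ldots,n\}\setminus\{k\}$ with $p_j\in D_k$. If such a $j$ exists we denote it by $\pi(k)$, and then $D_k(p_{\pi(k)})=-1$. The points $p_1,\ldots,p_n$ can be numbered so that $\pi(k)>k$ whenever $\pi(k)$ is defined.
\end{proposition}

\begin{proof}
The cell $W_k$ is open in $D_k$. So $D_k$ is smooth at $p_k$ with normal weight $-1$, and $D_k(p_k)=1$. For $j\ne k$ the divisor $D_k$ does not contain $W_j$. By Lemma~\ref{lem:sign} we have $D_k(p_j)\le0$, with strict inequality exactly when $p_j\in D_k$. Since $p_0\notin D_k$, Corollary~\ref{cor:average}(1) gives
$$
1+\sum_{j\ne k}D_k(p_j)=D_k(p_\infty)\ge0 .
$$
Hence at most one term of the sum is nonzero, and such a term equals $-1$.

It remains to show that $\pi$ has no cycle. Suppose that $\pi$ permutes $k_1,\ldots,k_r$ cyclically, and put $D=D_{k_1}+\cdots+D_{k_r}$. Then $D(p_j)=0$ for $j=0,\ldots,n$. By Corollary~\ref{cor:average}(1) also $D(p_\infty)=0$. By Corollary~\ref{cor:average}(2) applied to $D(p)^2$, we get $D(p)=0$ for every fixed point $p$.

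An irreducible invariant curve in $X$ is the closure of an orbit running from a fixed point $p$ to a fixed point $q$. The degree of $D$ on it is $D(q)-D(p)=0$. Now let $C$ be any irreducible complete curve, and take the closure of $\{(t,tz)\mid t\in G,\ z\in C\}$ in $\CP^1\times X$. Its fiber over $0$ is an invariant $1$-cycle rationally equivalent to $C$. Hence $D\cdot C=0$. But $D$ is effective and nonzero, so there is a curve $C$ which meets $D$ and is not contained in it, and then $D\cdot C>0$. This is a contradiction.
\end{proof}

We fix such a numbering. We call $k$ a \emph{root} if $\pi(k)$ is not defined. In particular $n$ is a root. Put
$$
H_k=D_k+D_{\pi(k)}+D_{\pi(\pi(k))}+\cdots ,
$$
where the sum stops at a root. The next proposition says that the $H_k$ intersect like the standard generators of $H^*((\CP^1)^n)$.

\begin{proposition}\label{prop:H}
We have $H_k(p)\in\{0,1\}$ for every fixed point $p$, and $H_k(p_\infty)=1$. The intersection number $H_{k_1}\cdots H_{k_n}$ is $1$ if $k_1,\ldots,k_n$ are distinct, and is $0$ otherwise.
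\end{proposition}

\begin{proof}
By Proposition~\ref{prop:forest} we have $H_k(p_0)=0$ and $H_k(p_j)=\delta_{jk}$. So $H_k(p_\infty)=1$ by Corollary~\ref{cor:average}(1). Apply Corollary~\ref{cor:average}(2) to the two polynomials
$$
H_k(p)\bigl(H_k(p)-1\bigr)\qquad\text{and}\qquad\Bigl(\sum_kH_k(p)-\ind p\Bigr)^2 .
$$
The first is nonnegative because $H_k(p)$ is an integer. We obtain $H_k(p)\in\{0,1\}$ and $\sum_kH_k(p)=\ind p$.

Thus $p_\infty$ is the only fixed point at which all $H_k(p)$ are nonzero, and $H_1\cdots H_n=1$ by \eqref{eqn:loc2}. If an index is repeated, we can replace $H_k(p)^2$ by $H_k(p)$ in \eqref{eqn:loc2}, and the sum vanishes by \eqref{eqn:loc1}.
\end{proof}

Let $r=\binom n2$, and let $Z_1,\ldots,Z_r$ be the closures of the cells of codimension two. Let $Y$ be the union of the closures of all cells of codimension at least two. Its components of dimension $n-2$ are the $Z_a$. Let $A_{n-2}(X)$ be the Chow group of cycles of dimension $n-2$, and define
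$$
\iota\colon A_{n-2}(X)\to\Z^r,\qquad
\iota(Z)=\Bigl(Z\cdot\prod_{k\ne i,j}H_k\Bigr)_{1\le i<j\le n}.
$$

\begin{proposition}\label{prop:codim two}
The vectors $\iota(Z_1),\ldots,\iota(Z_r)$ form a basis of $\Z^r$.
\end{proposition}

\begin{proof}
Put $X_m=(D_m\cup\cdots\cup D_n)\setminus Y$ for $1\le m\le n$, and $X_{n+1}=\emptyset$. These are closed subsets of $X_0=X\setminus Y$. The only cells of codimension at most one which meet $D_k$ are $W_k$ and $W_{\pi(k)}$, and $\pi(k)>k$. Therefore
$$
X_m\setminus X_{m+1}=W_m\setminus Y\qquad\text{for }m=0,\ldots,n .
$$
Each of these sets is open in an affine space of dimension greater than $n-2$, so its Chow group $A_{n-2}$ is zero. By the localization sequence \cite[Proposition 1.8]{Fu} we get $A_{n-2}(X\setminus Y)=0$. By the same sequence, $A_{n-2}(X)$ is generated by $Z_1,\ldots,Z_r$.

By Proposition~\ref{prop:H}, the map $\iota$ sends the classes $H_iH_j$ with $i<j$ to the standard basis of $\Z^r$. So $\iota$ is onto. Hence the $r$ vectors $\iota(Z_a)$ generate $\Z^r$, and they form a basis.
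\end{proof}

\section{Vector fields and an action of $\PGL_2$}\label{sec:fields}

Let $\mathfrak g=H^0(X,TX)$. Since $X$ is complete, $\mathfrak g$ is the Lie algebra of the algebraic group $\Aut^0(X)$, see \cite{MO}. We say that a vector field has \emph{degree $d$} if it raises the degree of homogeneous functions by $d$. The \emph{Euler field} $\varepsilon$, which generates the action of $G$, satisfies $[\varepsilon,\xi]=d\,\xi$ for every $\xi$ of degree $d$.

In linear coordinates on $W_0$, the coefficients of a field $\xi\in\mathfrak g$ of degree $d$ are homogeneous polynomials of degree $1+d$. In linear coordinates on $W_\infty$ they are homogeneous polynomials of degree $1-d$. Hence
\begin{equation}\label{eqn:short}
\mathfrak g=\mathfrak g_{-1}\oplus\mathfrak g_0\oplus\mathfrak g_1 ,
\end{equation}
where the subscript is the degree. The fields in $\mathfrak g_{-1}$ are constant on $W_0$, those in $\mathfrak g_1$ are constant on $W_\infty$, and those in $\mathfrak g_0$ are linear on both cells.

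\begin{proposition}\label{prop:extend}
Every constant vector field on $W_0$ or on $W_\infty$ extends to a regular vector field on $X$. Thus the evaluation maps $\mathfrak g_{-1}\to T_{p_0}X$ and $\mathfrak g_1\to T_{p_\infty}X$ are isomorphisms.
\end{proposition}

\begin{proof}
Replacing the action by its inverse if necessary, we may consider a constant field $\xi$ on $W_0$. It has degree $-1$. Since $X$ is smooth, it suffices to show that $\xi$ has no pole along $D_j$ for $j=1,\ldots,n$. We do this by induction on $j$.

If $k\ne j$ and $p_j\in D_k$, then $\pi(k)=j$ and so $k<j$. By the induction hypothesis, $\xi$ therefore has no pole along any prime divisor through $p_j$ other than possibly $D_j$. Choose local parameters at $p_j$ which are homogeneous regular functions on an invariant affine neighborhood, and let $u$ be one of them. It has degree $\pm1$. So the rational function $\xi u$ is homogeneous of some degree $d\le0$.

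Suppose that $\xi u\ne0$, and write
$$
\dv(\xi u)=mD_j+E,
$$
where $D_j$ is not a component of $E$. Every component of $E$ through $p_j$ has a positive coefficient. Hence $E(p_j)\le0$ by Lemma~\ref{lem:sign}. Evaluating at $p_j$ and using \eqref{eqn:principal}, we get
$$
0\le-d=m+E(p_j)\le m .
$$
So $\xi u$ is regular at $p_j$. This holds for each local parameter $u$, so $\xi$ is regular at $p_j$. In particular it has no pole along $D_j$.
\end{proof}

Choose a point $z\in W_0\cap W_\infty$, and let $\Gamma$ be the closure of its orbit. It is the union of a line through the origin of $W_0$ and a line through the origin of $W_\infty$. So $\Gamma\cong\CP^1$, with the coordinate $s$ determined by $s(tz)=t$. We identify $\Aut(\Gamma)$ with $\PGL_2$, and $G$ with the subgroup of the maps $s\mapsto ts$.

\begin{theorem}\label{thm:PGL}
The action of $G$ on $X$ extends to an algebraic action of $\PGL_2$, which preserves $\Gamma$ and acts on it in the standard way.
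\end{theorem}

\begin{proof}
By Proposition~\ref{prop:extend} there are $f\in\mathfrak g_{-1}$ and $e\in\mathfrak g_1$ which are tangent to $\Gamma$ and satisfy
$$
f|_\Gamma=\frac{\partial}{\partial s},\qquad e|_\Gamma=-s^2\frac{\partial}{\partial s}.
$$
Put $h=[e,f]\in\mathfrak g_0$. Then $h=2\varepsilon$ along $\Gamma$. The field $[h,f]$ lies in $\mathfrak g_{-1}$, so it is determined by its value at $p_0$, and this value can be computed on $\Gamma$. Hence $[h,f]=-2f$. In the same way, using $p_\infty$, we get $[h,e]=2e$. So $(e,h,f)$ is an $\mathfrak{sl}_2$-triple. It integrates to an algebraic action of $\SL_2$ on $X$, which preserves $\Gamma$.

\textbf{We claim that $h=2\varepsilon$ on all of $X$.}
The operator $\ad h$ is diagonalizable on $\mathfrak g$ and preserves $\mathfrak g_{-1}$. Choose a basis $\xi_1,\ldots,\xi_n$ of $\mathfrak g_{-1}$ with $[h,\xi_i]=-m_i\xi_i$. Let $u_1,\ldots,u_n$ be the linear coordinates on $W_0$ for which $\xi_i=\partial/\partial u_i$. Since $h$ is linear on $W_0$, we have
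$$
h=\sum_{i=1}^nm_iu_i\frac{\partial}{\partial u_i}.
$$

By \eqref{eqn:short} we have $[f,\xi_i]=0$. So $\xi_i$ is a lowest weight vector in the finite-dimensional $\mathfrak{sl}_2$-module $\mathfrak g$. Hence $m_i$ is a nonnegative integer and $(\ad e)^{m_i}\xi_i\ne0$. But $(\ad e)^3\xi_i$ has degree $2$, so it vanishes by \eqref{eqn:short}. Therefore
\begin{equation}\label{eqn:mi}
m_i\le2\qquad\text{for all }i .
\end{equation}

Now we compute the degree of the line bundle $\det TX|_\Gamma$ in two ways. The group $G$ acts on its fibers at $p_0$ and $p_\infty$ with weights $n$ and $-n$, so the degree is $2n$. On the other hand, the bundle is $\SL_2$-equivariant. The degree of an $\SL_2$-equivariant line bundle on $\Gamma$ is the weight of $h$ on its fiber at $p_0$; for example, both are $2$ for $T\Gamma$. Hence $m_1+\cdots+m_n=2n$. By \eqref{eqn:mi} every $m_i$ is equal to $2$. This proves the claim.

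By the claim, the diagonal torus of $\SL_2$ acts through its squaring map onto $G$. So $-1\in\SL_2$ acts trivially, and we obtain the required action of $\PGL_2$.
\end{proof}

\section{Rigidity of Ilinskii varieties}\label{sec:rigidity}

In this section we prove Ilinskii's conjecture. Let $B\subset\PGL_2$ be the Borel subgroup fixing the point $s=0$. Its Lie algebra is spanned by $\varepsilon$ and $e$. Let $K\cong\SO(3)$ be the rotation group of the Riemann sphere. Then $K\cap B$ is the unit circle $S^1\subset G$.

\begin{theorem}\label{thm:main}
Let $X$ be a smooth complete complex variety of dimension $n$, with a semifree algebraic action of $\C^*$ having finitely many fixed points. Then the following hold.
\begin{enumerate}
\item The action extends to $\PGL_2$.
\item $X$ is projective, and it is the top stage of a tower of $n$ holomorphic $\CP^1$-bundles.
\item $X$ is $\SO(3)$-equivariantly diffeomorphic to $(\CP^1)^n$ with the diagonal action.
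\end{enumerate}
\end{theorem}

We first need the following proposition. We use Blanchard's lemma \cite[Proposition 4.2.1]{BSU}: if $\varphi\colon X\to X'$ is a proper morphism with $\varphi_*\cO_X=\cO_{X'}$, then an action of a connected algebraic group on $X$ descends to $X'$.

\begin{proposition}\label{prop:fibration}
Let $X$ be an Ilinskii variety of dimension $n\ge2$, with the action of Theorem~\ref{thm:PGL}. Then there is a $B$-invariant Ilinskii subvariety $F\subset X$ of dimension $n-1$ such that
$$
X\cong\PGL_2\times_BF
$$
as $\PGL_2$-varieties.
\end{proposition}

\begin{proof}
Choose a root $i$ and put $D=D_i=H_i$. This prime divisor contains $p_i$ and $p_\infty$, and it contains no fixed point of index at most one other than $p_i$.

Let $w\in\PGL_2$ be the map $s\mapsto1/s$. It normalizes $G$ and exchanges $p_0$ and $p_\infty$. So $D'=wD$ is an invariant prime divisor with $p_0\in D'$ and $p_\infty\notin D'$. In particular $D'\ne D$. Since $\PGL_2$ is generated by subgroups isomorphic to the additive group, $D'$ is linearly equivalent to $D$. Write $D'-D=\dv\varphi$.

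The function $\varphi$ is homogeneous, because its divisor is invariant and $X$ is complete. Evaluating \eqref{eqn:principal} at $p_\infty$, where $D'(p_\infty)=0$ and $D(p_\infty)=1$, shows that $\varphi$ has degree $1$. Evaluating at $p_i$ then gives
$$
D'(p_i)=D(p_i)-1=0 .
$$
As $D'$ does not contain $W_i$, Lemma~\ref{lem:sign} shows that $p_i\notin D'$.

\textbf{We claim that $D$ and $D'$ are disjoint.}
The closed invariant set $D\cap D'$ contains no fixed point of index at most one. So it is contained in the set $Y$ of Section~\ref{sec:divisors}. Each of its components has dimension $n-2$, and is therefore one of the $Z_a$. Thus the intersection cycle is
$$
D\cdot D'=\sum_{a=1}^rc_aZ_a ,
$$
where $c_a>0$ if $Z_a$ is a component of $D\cap D'$, and $c_a=0$ otherwise. Its class is $H_i^2$, and $\iota(H_i^2)=0$ by Proposition~\ref{prop:H}. By Proposition~\ref{prop:codim two} every $c_a$ is zero. This proves the claim.

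It follows that $\varphi$ is a morphism $X\to\CP^1$, whose fibers over $0$ and $\infty$ are $D'$ and $D$. The fiber $D$ is reduced and irreducible, so the finite part of the Stein factorization of $\varphi$ has degree one. By Blanchard's lemma, $\PGL_2$ acts on the target so that $\varphi$ is equivariant. This action is nontrivial, since $\varphi(tz)=t\varphi(z)$. As $\PGL_2$ is simple, it is therefore transitive. The stabilizer of $0=\varphi(p_0)$ is a proper subgroup containing $B$, so it is $B$.

Hence $X\cong\PGL_2\times_BF$ with $F=D'$. In particular $\varphi$ is smooth, and $F$ is a smooth complete variety. The action of $G$ on $F$ is semifree and has finitely many fixed points, because this is so on $X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The theorem is clear for $n=1$. For $n\ge2$, statement (1) is Theorem~\ref{thm:PGL}. We prove (2) and (3) by induction on $n$, writing $X=\PGL_2\times_BF$ as in Proposition~\ref{prop:fibration}.

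(2) By induction $F$ is projective. Since $B$ is a connected linear group, some ample line bundle on $F$ is $B$-linearized \cite{Su}. It induces a line bundle on $X$ which is relatively ample over $\PGL_2/B=\CP^1$. Hence $X$ is projective. Next, let $F=F_{n-1}\to\cdots\to F_0=\{\text{a point}\}$ be a tower of $\CP^1$-bundles. By Blanchard's lemma $B$ acts compatibly on all its stages. The varieties $\PGL_2\times_BF_j$ then form the required tower for $X$.

(3) The group $K$ acts transitively on $\PGL_2/B$ with stabilizer $S^1$. So $X$ is $K$-equivariantly diffeomorphic to $K\times_{S^1}F$. By induction there is an $S^1$-equivariant diffeomorphism $F\cong(\CP^1)^{n-1}$, and the action of $S^1$ on the right hand side is the restriction of the diagonal action of $K$. The map
$$
K\times_{S^1}(\CP^1)^{n-1}\longrightarrow K/S^1\times(\CP^1)^{n-1},\qquad [g,z]\longmapsto(gS^1,gz),
$$
is a $K$-equivariant diffeomorphism, and $K/S^1=\CP^1$. This proves the theorem.
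\end{proof}

\section{Ilinskii varieties and Bott towers}\label{sec:family}

A Bott tower of height $n$ is described by a strictly upper triangular matrix of integers. In this section we show that Ilinskii varieties of dimension $n$ are described by the same number of complex parameters.

Define a Bott tower $\{B_j\}$ by $B_1=\CP^1$ and
\begin{equation}\label{eqn:tangent tower}
B_j=P\bigl(\underline{\C}\oplus T_{B_{j-1}/B_{j-2}}\bigr)\qquad\text{for }j\ge2,
\end{equation}
where $T_{B_{j-1}/B_{j-2}}$ is the tangent bundle along the fibers. The action of $\PGL_2$ on $B_1$ lifts naturally to every stage.

\begin{theorem}\label{thm:family}
For each $n\ge1$ there is a smooth projective morphism $\cX_n\to S_n$ onto an affine space of dimension $n(n-1)/2$, with an action of $G$ along the fibers, which has the following properties.
\begin{enumerate}
\item Every fiber is an Ilinskii variety, and every Ilinskii variety of dimension $n$ is equivariantly isomorphic to a fiber.
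\item The fiber over the origin is the Bott manifold $B_n$ of \eqref{eqn:tangent tower}.
\item The fibers over a dense subset of $S_n$ are equivariantly isomorphic to $(\CP^1)^n$ with the diagonal action.
\end{enumerate}
\end{theorem}

\begin{proof}
We start with $\cX_1=\CP^1$ over a point, and assume that $\cX_{n-1}\to S_{n-1}$ has been constructed.

On each fiber $F$, the vector fields of degree one form a space of dimension $n-1$, by Proposition~\ref{prop:extend}; the case $F=\CP^1$ is clear. The \v Cech complex of the relative tangent bundle for an invariant affine cover is graded, so the theorem on cohomology and base change applies in each degree separately. Hence these spaces form a vector bundle $S_n\to S_{n-1}$ of rank $n-1$. It is trivial by the Quillen--Suslin theorem. So $S_n$ is an affine space of the stated dimension, and we take its origin on the zero section over the origin of $S_{n-1}$. The family $\cX'=\cX_{n-1}\times_{S_{n-1}}S_n$ carries a tautological vector field $v$ of degree one along the fibers.

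Choose a $G$-linearized line bundle $L$ on $\cX'$ which is very ample over $S_n$. The fibers are rational and the base is affine, so $H^1(\cX',\cO)=0$. By the Atiyah sequence, $v$ lifts to a first order operator on $L$, and we take the component of degree one of such a lift. The module $H^0(\cX',L)$ is finitely generated over $\cO(S_n)$, so it has only finitely many nonzero graded pieces. Hence the lift acts nilpotently on it. Its exponential defines an algebraic action of the additive group on $(\cX',L)$. Together with $G$, this gives an action of $B$ in which $e$ acts as $v$. We put
$$
\cX_n=\PGL_2\times_B\cX' .
$$
This is smooth and projective over $S_n$. We denote its fiber over the point $(F,v)$ by $X(F,v)=\PGL_2\times_BF$.

(1) The $G$-fixed points of $X(F,v)$ lie over the points $0$ and $\infty$ of $\PGL_2/B$. Those over $0$ are the fixed points of $F$, and their weights are the weights in $F$ together with $+1$. The element $w$ carries them to the fixed points over $\infty$ and reverses the weights. So the fixed points are finite in number and all weights are $\pm1$. By the Bia{\l}ynicki-Birula decomposition, the action is semifree.

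Conversely, let $X$ be an Ilinskii variety of dimension $n$, and write $X=\PGL_2\times_BF$ as in Proposition~\ref{prop:fibration}. By induction $F$ is a fiber of $\cX_{n-1}$. The action of $B$ on $F$ is determined by that of $G$ and by the field $v=e|_F$, which has degree one. So $X\cong X(F,v)$.

(2) Over the origin we have $F=B_{n-1}$ and $v=0$, so $B$ acts through its quotient $G$. Let $\C_1$ be the representation of $G$ of weight one. Then $B_1=P(\C\oplus\C_1)$ and $\PGL_2\times_B\C_1=T\CP^1$, so $\PGL_2\times_BB_1=B_2$. Forming $\PGL_2\times_B(-)$ commutes with the construction \eqref{eqn:tangent tower}. Hence $\PGL_2\times_BB_j=B_{j+1}$ for all $j$.

(3) Let $F=(\CP^1)^{n-1}$. The fields of degree one are $v=\sum_kc_ke_k$, where $e_k$ is the field $e$ on the $k$-th factor. If all $c_k$ are nonzero, we can rescale the coordinates so that they are all equal to $1$. Then the action of $B$ on $F$ extends to the diagonal action of $\PGL_2$, and so $X(F,v)\cong\PGL_2/B\times F=(\CP^1)^n$. By induction such pairs $(F,v)$ are dense in $S_n$.
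\end{proof}

\begin{corollary}
Every Ilinskii variety of dimension $n$ is $G$-equivariantly deformation equivalent both to $(\CP^1)^n$ and to the Bott manifold $B_n$ of \eqref{eqn:tangent tower}.
\end{corollary}

\section{Fixed components of positive dimension}\label{sec:nonisolated}

In Section~\ref{sec:fields}, the finiteness of the fixed point set was needed mainly to order the cells of codimension one. On a projective variety such an order always exists, and we obtain the following result. Here the \emph{source} and the \emph{sink} are the components of the fixed point set which contain $\lim_{t\to0}tz$ and $\lim_{t\to\infty}tz$ for a general point $z$.

\begin{theorem}\label{thm:nonisolated}
Let $X$ be a smooth projective variety of positive dimension with a semifree action of $\C^*$ whose source is an isolated point. Then the translations of the open cell $W_0\cong\C^n$ extend to automorphisms of $X$. If the sink is also an isolated point, then the action of $\C^*$ extends to an action of $\PGL_2$.
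\end{theorem}

\begin{proof}
The cells are now affine bundles over the components of the fixed point set, and all normal weights of these components are $\pm1$. Since $X$ is projective, the cells can be ordered so that the closure of each one meets only that cell and later ones \cite{BB2}. Let $W_1,W_2,\ldots$ be the cells of codimension one in this order, and let $D_1,D_2,\ldots$ be their closures.

Choose a fixed point $p\in W_j$. The divisors $D_k$ through $p$ have $k\le j$, and $D_j(p)=1$ as before. Let $D$ be an effective invariant divisor which does not contain $W_j$, with homogeneous local equation $\varphi$ at $p$. For a general $z\in W_j$ we have $\varphi(z)\ne0$, and $\varphi$ is regular at $\lim_{t\to0}tz$. So $t^{\deg\varphi}\varphi(z)$ has a limit as $t\to0$, and therefore $D(p)\le0$.

Homogeneous local parameters $u$ at $p$ have degree $1$, $0$ or $-1$. For a constant field $\xi$ on $W_0$, the functions $\xi u$ thus have degree at most $0$. These are the facts used in the induction in the proof of Proposition~\ref{prop:extend}, so $\xi$ extends to $X$. Its flow extends the corresponding translations.

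If the sink is isolated, the same argument applies to $W_\infty$. The decomposition \eqref{eqn:short} and the proof of Theorem~\ref{thm:PGL} use only the two open cells, the weights at $p_0$ and $p_\infty$, and the conclusion of Proposition~\ref{prop:extend}. So they apply without change.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACG} D. \'Alvarez, A. Clarke and E. Gonz\'alez, \emph{Nef Hattori classes and products of projective lines}, arXiv:2610.12683.

\bibitem{AB} M. F. Atiyah and R. Bott, \emph{The moment map and equivariant cohomology}, Topology \textbf{23} (1984), 1--28.

\bibitem{BB1} A. Bia{\l}ynicki-Birula, \emph{Some theorems on actions of algebraic groups}, Ann. of Math. (2) \textbf{98} (1973), 480--497.

\bibitem{BB2} A. Bia{\l}ynicki-Birula, \emph{Some properties of the decompositions of algebraic varieties determined by actions of a torus}, Bull. Acad. Polon. Sci. S\'er. Sci. Math. Astronom. Phys. \textbf{24} (1976), 667--674.

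\bibitem{BSU} M. Brion, P. Samuel and V. Uma, \emph{Lectures on the structure of algebraic groups and geometric applications}, Hindustan Book Agency, 2013.

\bibitem{CK} S. Cautis and J. Kamnitzer, \emph{Knot homology via derived categories of coherent sheaves I. The $\mathfrak{sl}(2)$-case}, Duke Math. J. \textbf{142} (2008), 511--588.

\bibitem{CHJ} S. Choi, T. Hwang and H. Jang, \emph{Strong cohomological rigidity of Bott manifolds}, Adv. Math. \textbf{473} (2025), article 110305.

\bibitem{CS} S. Choi and D. Y. Suh, \emph{Properties of Bott manifolds and cohomological rigidity}, Algebr. Geom. Topol. \textbf{11} (2011), 1053--1076; arXiv:0912.3054.

\bibitem{FH} B. Fu and J.-M. Hwang, \emph{Euler-symmetric projective varieties}, Algebr. Geom. \textbf{7} (2020), 377--389.

\bibitem{FGIL} X. Fu, T. Gong, S. O. Ivanov and Y. Li, \emph{Cohomological non-rigidity of toric manifolds}, arXiv:2609.39707.

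\bibitem{Fu} W. Fulton, \emph{Intersection theory}, second edition, Springer, 1998.

\bibitem{Go} E. Gonz\'alez, \emph{Classifying semi-free Hamiltonian $S^1$-manifolds}, Int. Math. Res. Not. (2011), 387--418; arXiv:math/0502364.

\bibitem{Ha} A. Hattori, \emph{Symplectic manifolds with semi-free Hamiltonian $S^1$-action}, Tokyo J. Math. \textbf{15} (1992), 281--296.

\bibitem{Il} D. G. Ilinskii, \emph{Almost free action of a one-dimensional torus on a toric variety} (Russian), Mat. Sb. \textbf{197} (2006), no.~5.

\bibitem{Ju} J. Jurkiewicz, \emph{An example of algebraic torus action which determines the nonfiltrable decomposition}, Bull. Acad. Polon. Sci. S\'er. Sci. Math. Astronom. Phys. \textbf{25} (1977), 1089--1092.

\bibitem{Liu} Y. Liu, \emph{A characterization of irreducible Hermitian symmetric spaces of tube type by $\C^*$-actions}, arXiv:2302.04472.

\bibitem{MP} M. Masuda and T. Panov, \emph{Semifree circle actions, Bott towers, and quasitoric manifolds}, Sb. Math. \textbf{199} (2008), 1201--1223; arXiv:math/0607094.

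\bibitem{MO} H. Matsumura and F. Oort, \emph{Representability of group functors, and automorphisms of algebraic schemes}, Invent. Math. \textbf{4} (1967), 1--25.

\bibitem{Su} H. Sumihiro, \emph{Equivariant completion}, J. Math. Kyoto Univ. \textbf{14} (1974), 1--28.

\bibitem{TW} S. Tolman and J. Weitsman, \emph{On semifree symplectic circle actions with isolated fixed points}, Topology \textbf{39} (2000), 299--309.

\end{thebibliography}

\end{document}
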